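# The Toda relations in the quantum cohomology of $G/B$, without quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mare proved that any deformation of the cohomology ring of $G/B$ satisfying six axioms is presented by the integrals of the classical Toda lattice. This contains Kim's theorem on the quantum cohomology of $G/B$. Both proofs rest on the complete integrability of the quantum Toda lattice and on formal flat sections of the Dubrovin connection. We give a short proof that uses neither. The axioms imply that the Toda vector field is a derivation of the deformed ring. The Leibniz rule and two elementary properties of simple coroots then show that this derivation kills only the constants.

## 1. Introduction

### The theorem

Let $G$ be a connected, simply connected, simple complex Lie group of rank $l$, with Borel subgroup $B$, Weyl group $W$, simple coroots $\alpha_i^\vee$ and fundamental weights $\lambda_i$. Fix a $W$-invariant inner product and put $g_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$. Then

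$$
(g_{ij})\text{ is symmetric and positive definite, and } g_{ij}\le 0\text{ for } i\ne j. \tag{1}
$$

Borel's presentation reads

$$
H:=H^*(G/B;\mathbb R)=\mathbb R[\lambda_1,\dots,\lambda_l]/(u_1,\dots,u_l),
$$

where the $u_k$ are the basic homogeneous $W$-invariants. Write $x_i\in H$ for the class of $\lambda_i$. Put

$$
\mathbb R[q]=\mathbb R[q_1,\dots,q_l],\qquad R=H\otimes\mathbb R[q],\qquad \partial_i=q_i\,\frac{\partial}{\partial q_i}.
$$

We halve the usual degrees, so $\deg x_i=1$ and $\deg q_i=2$.

The Toda lattice is the Hamiltonian system on $(\mathbb R^{2l},\sum dr_i\wedge ds_i)$ with Hamiltonian

$$
E=\sum_{i,j}g_{ij}r_ir_j+\sum_i e^{2s_i}.
$$

Its classical integrals [Ko, GW] are the polynomials $F_k(e^{2s_1},\dots,e^{2s_l},r_1,\dots,r_l)$, $1\le k\le l$, characterized by three properties:

- **(a)** $F_k$ is homogeneous when $\deg r_i=1$ and $\deg e^{2s_i}=2$;
- **(b)** $\{E,F_k\}=0$;
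- **(c)** $F_k(0,\dots,0,\lambda_1,\dots,\lambda_l)=u_k$.

The statement below presupposes these polynomials. We use nothing about them beyond (a)–(c).

**Theorem** (Mare [M1, Theorem 1.2]). *Let $\circ$ be an $\mathbb R[q]$-bilinear product on $R$ such that*

- *(i) $\circ$ preserves the grading;*
- *(ii) setting all $q_i=0$ gives the usual product on $H$;*
- *(iii) $\circ$ is commutative;*
- *(iv) $\circ$ is associative;*
- *(v) $\sum_{i,j}g_{ij}\,x_i\circ x_j=\sum_i g_{ii}q_i$;*
- *(vi) $\partial_i(x_j\circ a)=\partial_j(x_i\circ a)$ for all $a\in H$ and all $i,j$.*

*Then the algebra $(R,\circ)$ is generated by $x_1,\dots,x_l,q_1,\dots,q_l$, with defining relations*

$$
F_k(-g_{11}q_1,\dots,-g_{ll}q_l,\;x_1\circ,\dots,x_l\circ)=0,\qquad 1\le k\le l.
$$

### Previous proofs

For the small quantum product, this presentation was found in type $A$ by Givental and Kim [GK] and proved in all types by Kim [K]; see also [G]. Mare [M1] showed that the axioms (i)–(vi) suffice. The proofs of Kim and Mare have the same four steps.

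1. Lift the $F_k$ to differential operators commuting with the quantum Toda Hamiltonian. This is a substantial theorem. Mare quotes it from Goodman and Wallach [GW]. Kim [K, Lemma 2] derives it from the Harish-Chandra isomorphism and the work of Kostant and Kazhdan.
2. Construct a fundamental system of formal flat sections of the Dubrovin connection. Kim uses descendant Gromov–Witten invariants. Mare solves a system of PDEs in series with logarithms, by induction on the number of variables.
3. Show that the lifted operators annihilate the pairings of these sections with $1$ ("Kim's lemma").
4. Let $\hbar\to0$.

The affine analogues [M2, MM] follow the same plan. In [M3], $R[\hbar]$ is treated as a module over differential operators. Running Kim's lemma directly in that module would remove step 2, but it would still require step 1. Geometric approaches, such as Chow's proof of Peterson's presentation [C], concern the Gromov–Witten product rather than an arbitrary product satisfying (i)–(vi). I know of no earlier proof of the Theorem that avoids the quantum Toda lattice.

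### What is new

We prove the Theorem as stated, uniformly in the Lie type, without any of these four steps. We first check that the Toda vector field induces a derivation $D$ of $(R,\circ)$. The new result, the Proposition in Section 4, is:

> *If $f\in R$ satisfies $Df=0$ and vanishes at $q=0$, then $f=0$.*

By (b) and (c), the image of each $F_k$ in $R$ satisfies both hypotheses, so the relations hold. The proof takes place in polynomial rings and their quotients, and it uses no outside results.

## 2. Setup

From now on $R$ carries the product $\circ$, which we write as juxtaposition. Let $\mathfrak m=(q_1,\dots,q_l)\subset\mathbb R[q]$.

**The unit.** The axioms do not say that $1\in H$ is a unit, so we check this. By (i) and (ii), $1\circ1=1$. Hence the $\mathbb R[q]$-linear map $T(a)=a-1\circ a$ is idempotent. By (ii), $TR\subset\mathfrak mR$. Thus $TR=T^nR\subset \mathfrak m^nR$ for all $n\geq 1$, and $T=0$.

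**The Toda vector field.** Put $p_i=r_i$ and $q_i=-e^{2s_i}/g_{ii}$. This is the substitution in the Theorem. It makes $E$ and the $F_k$ homogeneous elements of the polynomial ring $P=\mathbb R[q_1,\dots,q_l,p_1,\dots,p_l]$. We have

$$
E=\sum_{i,j} g_{ij}p_ip_j-\sum_i g_{ii}q_i,\qquad \{p_i,q_j\}=2\delta_{ij}q_j .
$$

So the derivation $X=\frac12\{E,\cdot\}$ of $P$ is given by

$$
Xp_k=g_{kk}q_k,\qquad Xq_k=2q_k\sum_j g_{kj}p_j. \tag{2}
$$

It raises degrees by one, and (b) says that $XF_k=0$.

Let $\pi:P\to R$ be the $\mathbb R[q]$-algebra homomorphism with $\pi(p_i)=x_i$, and let $J=(F_1,\dots,F_l)\subset P$. The Theorem asserts that $\pi$ is surjective with kernel $J$.

**Lemma 1.** *The map $\pi$ is surjective. If $J\subset\ker\pi$, then $J=\ker\pi$.*

*Proof.* This is the standard argument of Siebert and Tian [ST]. If $M$ is a nonnegatively graded $\mathbb R[q]$-module, then homogeneous elements that span $M/\mathfrak mM$ generate $M$, by induction on the degree.

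Choose homogeneous $b_1,\dots,b_n\in\mathbb R[p]$ representing a basis of $H$. By (ii) and (c), both $R$ and $P/J$ reduce to $H$ modulo $\mathfrak m$. Hence the $\pi(b_s)$ generate $R$, and the $b_s$ generate $P/J$, as $\mathbb R[q]$-modules. In particular, $\pi$ is surjective.

Since $R$ is free of rank $n$, its $n$ generators $\pi(b_s)$ are linearly independent over $\mathbb R[q]$. So if $\pi$ factors through $P/J$, the induced map is injective. ∎

## 3. The Toda vector field acts on $R$

The next lemma is an algebraic instance of the principle of Givental and Kim [GK] that the ideal of relations in quantum cohomology is closed under the Poisson bracket. It is the only place where (v) and (vi) are used.

**Lemma 2.** *There is a derivation $D$ of $R$ such that $D\pi(f)=\pi(Xf)$ for all $f\in P$.*

*Proof.* Let $A_i:R\to R$ be multiplication by $x_i$. These operators commute with each other and with the $q_k$. The commutator $[\partial_j,A_k]$ is $\mathbb R[q]$-linear and sends $a\in H$ to $\partial_j(x_k\circ a)$. So (vi) and (v) give the operator identities

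$$
[\partial_j,A_k]=[\partial_k,A_j],\qquad \sum_{i,j}g_{ij}A_iA_j=\sum_ig_{ii}q_i .
$$

Define

$$
D=\sum_{i,j}g_{ij}\,(A_i\partial_j+\partial_iA_j),
$$

where the products are compositions of operators. Then

$$
\begin{aligned}
{}[D,A_k]&=\sum_{i,j}g_{ij}\bigl(A_i[\partial_j,A_k]+[\partial_i,A_k]A_j\bigr)\\
&=\sum_{i,j}g_{ij}\bigl(A_i[\partial_k,A_j]+[\partial_k,A_i]A_j\bigr)\\
&=\Bigl[\partial_k,\sum_{i,j}g_{ij}A_iA_j\Bigr]=g_{kk}q_k .
\end{aligned}
$$

From $[\partial_j,q_k]=\delta_{jk}q_k$ we also get $[D,q_k]=2q_k\sum_jg_{kj}A_j$. Comparing with (2), we see that

$$
[D,f(q,A)]=(Xf)(q,A)
$$

for $f=p_k$ and $f=q_k$. By the Leibniz rule, this holds for all $f\in P$.

Apply both sides to $1\in R$. We have $D1=0$, because $\partial_j1=\partial_ix_j=0$. Hence $D\pi(f)=\pi(Xf)$. Since $\pi$ is surjective and $X$ is a derivation, $D$ is a derivation. ∎

For $e\in\mathbb Z_{\ge0}^l$ put

$$
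q^e=q_1^{e_1}\cdots q_l^{e_l},\qquad c_i(e)=\sum_jg_{ij}e_j,\qquad L_e=2\sum_kc_k(e)\,x_k .
$$

By (2),

$$
Dx_k=g_{kk}q_k,\qquad D(q^ev)=q^e(Dv+L_ev)\quad\text{for } v\in R. \tag{3}
$$

In particular, $D$ preserves every ideal of $R$ generated by monomials in the $q_j$.

## 4. The kernel of $D$

As in Kim's lemma, we will look at a term of low order in $q$. A single term is not enough here. If $Df=0$ and $f_dq^d$ is a lowest term of $f$, we learn only that $L_df_d=0$ in $H$, where $L_d$ is nilpotent. We therefore keep one variable $q_i$ to all orders.

Let

$$
R_i=R/(q_j: j\ne i).
$$

As a module, $R_i=H\otimes\mathbb R[q_i]$. The derivation $D$ descends to $R_i$.

**Lemma 3.** *If $c_i(e)>0$, then $v\mapsto Dv+L_ev$ is injective on $R_i$.*

*Proof.* By (3), $D$ maps the generators $x_1,\dots,x_l,q_i$ of $R_i$ into $q_iR_i$. Hence $DR_i\subset q_iR_i$. Since $q_i$ is not a zero divisor, $N=q_i^{-1}D$ is a well-defined derivation of $R_i$. It lowers degrees by one, so every element is killed by some power of $N$.

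By (3), $Nx_k=\delta_{ik}g_{ii}$ and $Nq_i=2\sum_kg_{ik}x_k$. Therefore

$$
NL_e=2g_{ii}c_i(e),\qquad N^2q_i=2g_{ii}^2,\qquad N^2L_e=N^3q_i=0 .
$$

Given $v\ne0$, let $n\ge0$ be the largest integer with $N^nv\ne0$. Apply $N^{n+1}$ to $Dv+L_ev=q_iNv+L_ev$. At most two terms of the Leibniz expansion survive:

$$
\begin{aligned}
N^{n+1}(q_iNv+L_ev)&=\binom{n+1}{2}(N^2q_i)\,N^nv+(n+1)(NL_e)\,N^nv\\
&=(n+1)\,g_{ii}\,\bigl(n\,g_{ii}+2c_i(e)\bigr)\,N^nv .
\end{aligned}
$$

The scalar factor is positive, so $Dv+L_ev\ne0$. ∎

**Proposition.** *If $f\in\mathfrak mR$ and $Df=0$, then $f=0$.*

*Proof.* Write $f=\sum_m f_mq^m$ with $f_m\in H$, and suppose that $S=\{m:f_m\neq0\}$ is nonempty. Choose $d\in S$ with $\sum_j d_j$ minimal. Then $d\ne0$, so (1) gives

$$
\sum_id_ic_i(d)=\sum_{i,j}g_{ij}d_id_j>0.
$$

Fix an index $i$ with $c_i(d)>0$.

Among all $e\in S$ with $e_j\le d_j$ for every $j\ne i$, choose one with $\sum_{j\ne i}e_j$ minimal and, subject to this, with $e_i$ minimal. Since $\sum_j e_j\ge\sum_j d_j$, we have $e_i\ge d_i$. By the signs in (1), every term of $\sum_j g_{ij}(e_j-d_j)$ is nonnegative. Hence

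$$
c_i(e)\ge c_i(d)>0 .
$$

Let $\mathfrak a\subset R$ be the ideal generated by the $q_j^{e_j+1}$ with $j\ne i$. Suppose that $m\in S$ and $q^m\notin\mathfrak a$, so that $m_j\le e_j$ for all $j\ne i$. The choice of $e$ then forces $m_j=e_j$ for all $j\neq i$, and $m_i\ge e_i$. Therefore

$$
f\equiv q^ev\pmod{\mathfrak a}\qquad\text{for some nonzero } v\in H\otimes\mathbb R[q_i].
$$

Since $Df=0$ and $D\mathfrak a\subset\mathfrak a$, formula (3) gives $q^e(Dv+L_ev)\in\mathfrak a$. So every monomial in $q$ that occurs in $Dv+L_ev$ is divisible by some $q_j$ with $j\ne i$. In other words, $Dv+L_ev=0$ in $R_i$. This contradicts Lemma 3. ∎

## 5. Proof of the Theorem

By Lemma 2 and (b),

$$
D\pi(F_k)=\pi(XF_k)=0.
$$

By (ii) and (c), the reduction of $\pi(F_k)$ modulo $\mathfrak m$ is the class of $u_k$ in $H$, which is zero. The Proposition gives $\pi(F_k)=0$ for all $k$. By Lemma 1, $\pi$ induces an isomorphism $P/J\cong(R,\circ)$. ∎

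## 6. Remarks

**1. The rank one model.** For $G=SL_2$ we have $R=\mathbb R[x]$, $q=x^2$ and $D=g_{11}x^2\,d/dx$. Lemma 3 then amounts to the formula

$$
(D+L_e)\,x^n=g_{11}(n+2e)\,x^{n+1}.
$$

In general, the scalar in Lemma 3 can vanish only if $2c_i(e)/g_{ii}$ is a nonpositive integer. Conditions of this shape are familiar from the work of Kozlov and Treshchev [KT] on polynomial integrals of systems with exponential interaction.

**2. A rigidity statement.** Section 4 uses only (1), (3), and the fact that $R$ is a graded quotient of $P$ that is free over $\mathbb R[q]$. It therefore proves the following, for any real matrix satisfying (1) and with $X$ defined by (2):

*Let $I\subset P$ be a homogeneous ideal such that $XI\subset I$ and $P/I$ is free over $\mathbb R[q]$. If $XF=0$ and $F\in I+\mathfrak mP$, then $F\in I$.*

So the Theorem remains true if (v) and (vi) are replaced by the single assumption that the ideal of relations is preserved by the classical Toda vector field.
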